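# A SHORT PROOF OF THE ZERO TEMPERATURE LIMIT FOR THE BROWNIAN DIRECTED POLYMER AMONG POISSONIAN DISASTERS

Claude

*Autonomous unpublished manuscript*

Fukushima and Junk proved that the survival probability of a Brownian motion among space-time Poissonian disasters has a deterministic exponential decay rate, and that this rate is the limit of the positive temperature free energies. We give a short proof of their theorem, which is the same in every dimension. It rests on an estimate for the cost of adding one disaster to the environment. The proof also shows that the free energy at inverse temperature $\beta$ is within $C\exp(-c\beta^{1/3})$ of its limit.

## 1. Introduction and main results

This article concerns a directed polymer that has to avoid a Poisson cloud of instantaneous hard obstacles. The logarithm of its partition function is not integrable, which rules out the usual construction of the free energy by superadditivity. Fukushima and Junk [5] nevertheless showed that the free energy exists and can be approximated by that of soft obstacles. They modify the environment near time zero, establish almost superadditivity, concentration and a rate of convergence uniformly in the temperature, and finally undo the modification.

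We show that it is enough to study the unmodified model at a finite inverse temperature that grows with the length of the polymer. The required information on the mean and the variance then follows from a single application of each of two standard tools for Poisson processes, once the effect of one additional point is under control.

### 1.1. The model

Let $d\ge1$, and let $B$ be the canonical process on $C(\mathbb R_+,\mathbb R^d)$ under the Wiener measure $P$. Let $(\omega,\mathbb P)$ be an independent Poisson point process of unit intensity on $\mathbb R_+\times\mathbb R^d$, whose points are called *disasters*. The corresponding expectations are $E$ and $\mathbb E$. We write $U(x)$ for the closed ball of unit volume centered at $x$, and $r$ for its radius.

For a Borel set $I\subset\mathbb R_+$, let $\omega_I$ be the restriction of $\omega$ to $I\times\mathbb R^d$. The number of disasters that *hit* a path $w$ during $I$ is
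$$N_I(w):=\omega\big(\{(s,x): s\in I,\ w(s)\in U(x)\}\big).$$
For fixed $w$, this is a Poisson variable with mean $|I|$. Set $H_t:=N_{[0,t)}(B)$. For $\beta\in[0,\infty)$, the partition function and the polymer measure are
$$Z_t^\beta=Z_t^\beta(\omega):=E[e^{-\beta H_t}],\qquad dP_t^{\beta,\omega}:=\frac{e^{-\beta H_t}}{Z_t^\beta}\,dP,$$
and $E_t^{\beta,\omega}$ is the expectation under $P_t^{\beta,\omega}$. At zero temperature, the path dies at time $\tau_\infty(\omega):=\inf\{t\ge0:H_t\ge1\}$, and
$$Z_t^\infty:=P(H_t=0)=P(\tau_\infty(\omega)\ge t).$$

### 1.2. Free energy

For finite $\beta$, Jensen's inequality gives $0\le-\log Z_t^\beta\le\beta E[H_t]$, so that $\log Z_t^\beta\in L^2(\mathbb P)$. We write
$$f_t(\beta):=\mathbb E[\log Z_t^\beta].$$
The free energy at positive temperature is defined by the following result of Comets and Yoshida.

**Theorem A** (Theorem 2.2.1 in [3]). *For every $\beta\in[0,\infty)$, the limit $p(\beta):=\lim_{t\to\infty}f_t(\beta)/t$ exists in $(-\infty,0]$, and $t^{-1}\log Z_t^\beta\to p(\beta)$ almost surely.*

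We use only the convergence of the mean, which is an elementary consequence of superadditivity.

At $\beta=\infty$, a disaster near the origin at a small time $s$ costs about $1/s$ on the logarithmic scale, and hence $\mathbb E[\log Z_t^\infty]=-\infty$ [5, Proposition 1.2]. The statement about the mean is therefore formulated in [5] in terms of
$$\tau^1_\infty(\omega):=\tau_\infty(\omega_{[0,1]^c})\qquad\text{and}\qquad\mathcal A_t:=\Big\{\sup_{0\le s\le t}|B(s)|\le\lceil t\rceil^2\Big\}.$$

### 1.3. Main results

**Theorem 1.1.** *For every $d\ge1$, there is a constant $p(\infty)\in(-\infty,0]$ with the following properties:*

(i) $\displaystyle\lim_{t\to\infty}\frac1t\,\mathbb E\big[\log P(\tau^1_\infty(\omega)\ge t,\mathcal A_t)\big]=p(\infty)$;

(ii) $\displaystyle\lim_{t\to\infty}\frac1t\log P(\tau_\infty(\omega)\ge t)=p(\infty)$ *for almost all $\omega$;*

(iii) $\displaystyle\lim_{\beta\to\infty}p(\beta)=p(\infty)$.

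*Moreover, there exist $c,C>0$ depending only on $d$ such that*
$$0\le p(\beta)-p(\infty)\le Ce^{-c\beta^{1/3}}\qquad\text{for all }\beta\ge1.\tag{1.1}$$

Parts (i)–(iii) constitute Theorem 1.3 in [5]. The bound (1.1) appears to be new. We do not claim that the exponent $1/3$ is optimal.

### 1.4. Related works

The model was introduced in [3], and [2] is a survey. The only earlier proof of (i)–(iii) that we know of is the one in [5]. Its authors later treated the number of open paths in oriented percolation [6], again through concentration and a rate of convergence that are uniform in the temperature. Such uniform estimates are of independent interest, and we neither need nor recover them.

No result of [5] is used below, but several of its ideas are. In Section 4 we delete the disasters in a time slab, compare parallel tubes, and make repeated attempts on nested slabs, as is done in Sections 4 and 5 of [5]. The difference is that our tubes are translates of the polymer path itself. They are reached by a Cameron–Martin shift, so that no survival estimate for Brownian bridges and no control of their endpoints is required. The strategy in Section 3, which changes lanes only during long gaps between disasters, is a variant of the one in Section 3 of [5], with blocks of fixed size in place of the renewal structure.

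The expression for $f_t'(\beta)$ that comes from the Mecke formula is due to Comets and Yoshida; see [4, Section 5.1] and [2, Section 2.4]. A similar combination of a truncation, a derivative formula and local bypasses has been used to study the regularity of the time constant in first passage percolation [1].

## 2. High-level structure of proof

*Reduction to positive temperature.* Since $H_t$ is integer valued,
$$Z_t^\beta-e^{-\beta}\le Z_t^\infty\le Z_t^\beta.\tag{2.1}$$
For $\beta=t^{3/2}$, the error is superexponentially small in $t$. It therefore suffices to control $\log Z_t^\beta$ at this value of $\beta$, which is the purpose of the next two propositions.

**Proposition 2.1.** *For all $t>0$ and $1\le\beta\le\beta'<\infty$,*
$$0\le f_t(\beta)-f_t(\beta')\le Cte^{-c\beta^{1/3}}+C\log\beta'.$$

**Proposition 2.2.** *For all $t>0$ and $1\le\beta<\infty$,*
$$\operatorname{Var}(\log Z_t^\beta)\le C(t+\beta).$$

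The terms $C\log\beta'$ and $C\beta$ come from the disasters near time zero. They diverge at zero temperature, but they are harmless at inverse temperature $t^{3/2}$. These propositions give (ii), (iii) and (1.1). Part (i) requires in addition uniform integrability, which is proved in Section 3.

*Key technical step.* Fix $t>0$ and $\beta<\infty$. For $0<s<t$ and $x\in\mathbb R^d$, define the cost of an additional disaster at $(s,x)$ and its worst value at time $s$ by
$$D_{s,x}:=\log Z_t^\beta(\omega)-\log Z_t^\beta(\omega+\delta_{(s,x)})\in[0,\beta],\qquad X_s:=\sup_{x\in\mathbb R^d}D_{s,x}.$$
With $m_{s,x}=m_{s,x}(\omega):=P_t^{\beta,\omega}(B(s)\in U(x))$, we have
$$1-e^{-D_{s,x}}=(1-e^{-\beta})\,m_{s,x},\qquad\int_{\mathbb R^d}m_{s,x}\,dx=1.\tag{2.2}$$
Since $B(s)$ has a density under the polymer measure, $D_{s,x}$ is continuous in $x$, and so $X_s$ is measurable. Both propositions above are consequences of the following one.

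**Proposition 2.3.** *For all $\beta\in[0,\infty)$, $0<s<t$ and $u\ge0$,*
$$\mathbb P\big((s\wedge1)X_s>u\big)\le Ce^{-cu^{1/3}}.$$

*Standard tools.* Apart from Theorem A, we use three classical facts. In the first two, $z$ ranges over $\mathbb R_+\times\mathbb R^d$. The Mecke formula [7, Theorem 4.1] states that for measurable $g\ge0$,
$$\mathbb E\int g(z,\omega)\,\omega(dz)=\int\mathbb E[g(z,\omega+\delta_z)]\,dz.\tag{2.3}$$
The Poincaré inequality [7, Theorem 18.7] states that for $\Phi\in L^2(\mathbb P)$,
$$\operatorname{Var}(\Phi)\le\int\mathbb E\big[(\Phi(\omega+\delta_z)-\Phi(\omega))^2\big]\,dz.\tag{2.4}$$
Finally, let $h:\mathbb R_+\to\mathbb R^d$ be absolutely continuous with $h(0)=0$ and $\|h\|^2:=\int_0^\infty|\dot h(s)|^2\,ds<\infty$. The Cameron–Martin formula states that for measurable $\Psi\ge0$,
$$E[\Psi(B+h)]=E[\Psi(B)M_h],\qquad M_h:=\exp\Big(\int_0^\infty\dot h\cdot dB-\frac12\|h\|^2\Big).\tag{2.5}$$

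*Notational convention.* The constants $c,C\in(0,\infty)$ depend only on $d$ and need not be the same at each occurrence. We fix a vector $v\in\mathbb R^d$ with $|v|=5r$, and abbreviate
$$W_t:=P(\tau^1_\infty(\omega)\ge t,\mathcal A_t).$$

## 3. Survival probability in a tube

The following crude bound is used only for Theorem 1.1(i).

**Lemma 3.1.** *For all $t\ge1$ with $t^2\ge26r$, we have $\mathbb E[(\log W_t)^2]\le Ct^2$.*

*Proof.* We construct a path $\gamma$ that keeps away from the disasters, and force $B$ to follow it.

Let $\Lambda$ be the closed ball of radius $27r$ around the origin. Set $T_0:=1$, and let $T_1<T_2<\cdots$ be the times of the disasters in $(1,\infty)\times\Lambda$. The gaps $(T_{n-1},T_n)$ have independent exponential lengths with rate $|\Lambda|$. Set $G_0:=(0,1)$, and for $j\ge1$ let $G_j$ be the longest of the three gaps between $T_{3j-3}$ and $T_{3j}$.

For $j\ge0$, the closed interval $K_j$ between $G_j$ and $G_{j+1}$ contains at most five of the times $T_n$. A disaster lies within distance $2r$ of at most one of the six points $0,v,\dots,5v$. Hence one of these points, say $y_j$, is at distance more than $2r$ from all the disasters in $K_j\times\Lambda$. Let $\gamma$ be the continuous path that starts at $0$, equals $y_j$ on each $K_j$, and is affine on each $G_j$.

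Since $|\gamma|\le25r$, we have $|\gamma(s)-x|>2r$ for every disaster $(s,x)$ with $s>1$, whether or not $x\in\Lambda$. Thus a path that stays within distance $r$ of $\gamma$ up to time $t$ belongs to $\{\tau_\infty^1(\omega)\ge t\}\cap\mathcal A_t$. Set $h:=\gamma(\cdot\wedge t)$ and $Q:=\{w:\sup_{s\le t}|w(s)|\le r\}$. By (2.5) and the symmetry of $Q$,
$$W_t\ge P(B-h\in Q)=E\Big[\mathbf 1_Q\,\frac{M_h+M_{-h}}2\Big]\ge e^{-\|h\|^2/2}P(Q)\ge e^{-\|h\|^2/2-Ct}.\tag{3.1}$$
The last step is the usual small ball bound, which follows from the Markov property by requiring $|B|\le r/2$ at integer times.

It remains to bound the $L^2(\mathbb P)$-norm of
$$\|h\|^2\le(25r)^2\Big(1+\sum_{j\ge1}|G_j|^{-1}\mathbf 1\{T_{3j-3}\le t\}\Big).$$
For $j\ge1$, the length $|G_j|$ is independent of $T_{3j-3}$ and satisfies $\mathbb P(|G_j|\le u)\le(|\Lambda|u)^3$, so that $\mathbb E[|G_j|^{-2}]\le C$. Moreover, $\mathbb P(T_n\le t)\le e^t\,\mathbb E[e^{-T_n}]\le e^{t-cn}$. Minkowski's inequality gives
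$$\mathbb E\big[\|h\|^4\big]^{1/2}\le C+C\sum_{n\ge0}\big(1\wedge e^{t-cn}\big)^{1/2}\le Ct.$$
Together with (3.1) and $W_t\le1$, this proves the lemma. □

## 4. Cost of an additional disaster

In this section we prove Proposition 2.3. The first observation is that the polymer can be shifted at a deterministic cost on a time interval from which the disasters have been deleted.

**Lemma 4.1.** *Let $\beta<\infty$, let $I\subset\mathbb R_+$ be an interval, and set $\nu:=P_t^{\beta,\omega_{I^c}}$. If $h$ is as in (2.5) and vanishes outside $I$, then for every measurable set $\Gamma$ of paths,*
$$\nu(\Gamma)\ge e^{-\|h\|^2}\,\nu(B+h\in\Gamma)^2.$$

*Proof.* The density $d\nu/dP$ depends only on the path outside $I$, so it does not change when a multiple of $h$ is added to the path. Therefore (2.5), applied to $h$ and to $2h$, yields
$$\nu(B+h\in\Gamma)=\int_\Gamma M_h\,d\nu\qquad\text{and}\qquad\int M_h^2\,d\nu=e^{\|h\|^2}\int M_{2h}\,d\nu=e^{\|h\|^2}.$$
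The claim follows from the Cauchy–Schwarz inequality. □

We now look for two shifted copies of the path that both survive in a slab around time $s$ and are far apart at time $s$. An additional disaster at that time cannot hit both, wherever it is placed.

*Proof of Proposition 2.3.* Fix an integer $k\ge1$, and set
$$\varepsilon:=\frac{s\wedge1}{32k},\qquad I_j:=[s-j\varepsilon,s+j\varepsilon]\subset(0,\infty)\quad(0\le j\le k).$$
These intervals are allowed to extend beyond $t$. Let $\mathcal F_j$ be the $\sigma$-field generated by $\omega_{I_j^c}$, so that $\mathcal F_k\subset\cdots\subset\mathcal F_0$, and set $\nu_j:=P_t^{\beta,\omega_{I_j^c}}$.

For $1\le j\le k$, let $h_j$ be the continuous function that equals $v$ on $I_{j-1}$, vanishes outside $I_j$, and is affine on the two remaining intervals. Then $\|h_j\|^2=2|v|^2/\varepsilon$. To a path $w$ we associate the $k+1$ copies $w+ih_j$, $0\le i\le k$, and we define two random sets of bad paths:
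$$R_j:=\{w:\text{at least one copy of }w\text{ is hit during }I_j\setminus I_{j-1}\},$$
$$S_j:=\{w:\text{at least }k\text{ copies of }w\text{ are hit during }I_{j-1}\}.$$

*Finding a good slab.* For a fixed path $w$, a union bound gives
$$\mathbb P(w\in R_j)\le2\varepsilon(k+1)\le\tfrac18.$$
During $I_{j-1}$ the copies are more than $2r$ apart, so they are hit independently, each with probability at most $|I_{j-1}|\le\frac1{16}$. Hence
$$\mathbb P(w\in S_j)\le(k+1)16^{-k}.$$
The measure $\nu_j$ is $\mathcal F_j$-measurable, while $R_j$ and $S_j$ are determined by $\omega_{I_j}$, which is independent of $\mathcal F_j$. By Fubini's theorem and Markov's inequality,
$$\mathbb P\big(\nu_j(R_j)>\tfrac14\,\big|\,\mathcal F_j\big)\le\tfrac12,\qquad\mathbb P\big(\nu_j(S_j)>\tfrac14\big)\le4(k+1)16^{-k}.\tag{4.1}$$
Since $R_j$ does not involve the disasters during $I_{j-1}$, the variable $\nu_j(R_j)$ is $\mathcal F_{j-1}$-measurable. Conditioning successively on $\mathcal F_1,\dots,\mathcal F_k$, we obtain from the first bound in (4.1) that
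$$\mathbb P\big(\nu_j(R_j)>\tfrac14\text{ for all }1\le j\le k\big)\le2^{-k}.$$
The second bound gives
$$\mathbb P\big(\nu_j(S_j)>\tfrac14\text{ for some }1\le j\le k\big)\le4k(k+1)16^{-k}\le2^{-k}.$$
Thus, with probability at least $1-2^{1-k}$, there exists $j\in\{1,\dots,k\}$ such that
$$\nu_j(R_j\cup S_j)\le\tfrac12.\tag{4.2}$$

*Avoiding the additional disaster.* Fix $\omega$ and $j$ satisfying (4.2). Let $x\in\mathbb R^d$ be arbitrary, and set
$$\Gamma_x:=\{w:N_{I_j}(w)=0,\ w(s)\notin U(x)\}.$$
A path in $\Gamma_x$ has the same weight in the environments $\omega+\delta_{(s,x)}$ and $\omega_{I_j^c}$. Since deleting disasters increases the partition function,
$$Z_t^\beta(\omega+\delta_{(s,x)})\ge Z_t^\beta(\omega_{I_j^c})\,\nu_j(\Gamma_x)\ge Z_t^\beta(\omega)\,\nu_j(\Gamma_x).\tag{4.3}$$

If $w\notin R_j\cup S_j$, then at least two copies of $w$ are not hit during $I_j$. At time $s$ they are more than $2r$ apart, so one of them belongs to $\Gamma_x$. By (4.2),
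$$\sum_{i=0}^k\nu_j(B+ih_j\in\Gamma_x)\ge\tfrac12.$$
Applying Lemma 4.1 to the largest summand, we get
$$\nu_j(\Gamma_x)\ge(2k+2)^{-2}\exp\big(-2k^2|v|^2/\varepsilon\big).$$
This bound does not depend on $x$, so (4.3) shows that
$$X_s\le2\log(2k+2)+\frac{64|v|^2k^3}{s\wedge1}\le\frac{C_0k^3}{s\wedge1},$$
where $C_0$ depends only on $d$.

We have proved that $\mathbb P((s\wedge1)X_s>C_0k^3)\le2^{1-k}$ for all $k\ge1$. For $u\ge C_0$, the proposition follows by taking $k=\lfloor(u/C_0)^{1/3}\rfloor$. Smaller values of $u$ are covered by enlarging $C$. □

## 5. Proof of the key propositions

We use Proposition 2.3 in the following integrated form: for all $u>0$,
$$\int_0^t\mathbb P(X_s>u)\,ds\le Cte^{-cu^{1/3}}+C\int_0^1e^{-c(su)^{1/3}}\,ds\le Cte^{-cu^{1/3}}+\frac Cu.\tag{5.1}$$

*Proof of Proposition 2.1.* For $\beta>0$,
$$-\frac{\partial}{\partial\beta}\log Z_t^\beta=E_t^{\beta,\omega}[H_t]=\int_{(0,t)\times\mathbb R^d}m_{s,x}(\omega)\,\omega(ds,dx)\ge0.$$
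Adding a disaster at $(s,x)$ multiplies the weight of every path with $B(s)\in U(x)$ by $e^{-\beta}$, and it multiplies the partition function by $e^{-D_{s,x}}$. Hence
$$m_{s,x}(\omega+\delta_{(s,x)})=e^{D_{s,x}-\beta}\,m_{s,x}(\omega).$$
Using in turn the Mecke formula (2.3), the second identity in (2.2), the bound $X_s\le\beta$ and (5.1), we find that for $\beta\ge1$,
$$\begin{aligned}
\mathbb E\Big[-\frac{\partial}{\partial\beta}\log Z_t^\beta\Big]
&=\int_0^t\!\!\int_{\mathbb R^d}\mathbb E\big[e^{D_{s,x}-\beta}m_{s,x}\big]\,dx\,ds
\le\int_0^t\mathbb E\big[e^{X_s-\beta}\big]\,ds\\
&\le te^{-\beta/2}+\int_0^t\mathbb P(X_s>\beta/2)\,ds
\le Cte^{-c\beta^{1/3}}+\frac C\beta.
\end{aligned}$$
Integrating over $[\beta,\beta']$ and using Tonelli's theorem gives the claim, with a smaller $c$. □

*Proof of Proposition 2.2.* The inequality $y/(1+y)\le1-e^{-y}$ for $y\ge0$ and (2.2) imply $D_{s,x}\le(1+D_{s,x})m_{s,x}$. Therefore
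$$\int_{\mathbb R^d}D_{s,x}^2\,dx\le X_s(1+X_s)\int_{\mathbb R^d}m_{s,x}\,dx=X_s+X_s^2.$$
By the Poincaré inequality (2.4), the bound $X_s\le\beta$ and (5.1),
$$\begin{aligned}
\operatorname{Var}(\log Z_t^\beta)
&\le\int_0^t\mathbb E[X_s+X_s^2]\,ds
=\int_0^\beta(1+2u)\int_0^t\mathbb P(X_s>u)\,ds\,du\\
&\le2t+C\int_1^\beta\big(tue^{-cu^{1/3}}+1\big)\,du\le C(t+\beta).\qquad\square
\end{aligned}$$

## 6. Proof of main result

*Proof of Theorem 1.1. Part (iii) and (1.1).* Dividing by $t$ in Proposition 2.1 and letting $t\to\infty$, we obtain
$$0\le p(\beta)-p(\beta')\le Ce^{-c\beta^{1/3}}\qquad(1\le\beta\le\beta'<\infty).$$
Hence $p(\beta')$ converges to a finite nonpositive limit as $\beta'\to\infty$. We define $p(\infty)$ to be this limit. Then (iii) and (1.1) hold, and it remains to prove (i) and (ii) with this constant.

*Part (ii).* Set $\beta_t:=t^{3/2}$. For every fixed $\beta\ge1$, Proposition 2.1 with $\beta'=\beta_t$ gives
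$$p(\beta)-Ce^{-c\beta^{1/3}}\le\liminf_{t\to\infty}\frac{f_t(\beta_t)}t\le\limsup_{t\to\infty}\frac{f_t(\beta_t)}t\le p(\beta).$$
Letting $\beta\to\infty$ shows that $f_t(\beta_t)/t\to p(\infty)$. By Proposition 2.2 and Chebyshev's inequality, for all $\eta>0$ and $t\ge1$,
$$\mathbb P\big(|\log Z_t^{\beta_t}-f_t(\beta_t)|>\eta t\big)\le C\eta^{-2}t^{-1/2}.$$
This is summable along $t_n:=n^3$. By the Borel–Cantelli lemma, $t^{-1}\log Z_t^{\beta_t}\to p(\infty)$ almost surely along this sequence.

Since $p(\infty)$ is finite, it follows that $e^{-\beta_t}=o(Z_t^{\beta_t})$ along the same sequence, and (2.1) yields $t_n^{-1}\log Z_{t_n}^\infty\to p(\infty)$ almost surely. Finally, $Z_t^\infty$ is nonincreasing in $t$ and $t_{n+1}/t_n\to1$, so the convergence holds as $t\to\infty$ through the reals.

*Part (i).* For the lower bound, the reflection principle gives
$$W_t\ge Z_t^\infty-P(\mathcal A_t^c)\ge Z_t^\infty-Ce^{-ct^3}.$$
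By (ii), the variables $(p(\infty)-t^{-1}\log W_t)^+$ therefore tend to zero almost surely. By Lemma 3.1 they are bounded in $L^2(\mathbb P)$ for large $t$, so they also tend to zero in $L^1(\mathbb P)$. Thus
$$\liminf_{t\to\infty}\frac1t\,\mathbb E[\log W_t]\ge p(\infty).$$

For the upper bound, let $t>1$ and $\beta<\infty$, and write $\omega':=\omega_{[0,1]^c}$. Then
$$W_t\le Z_t^\beta(\omega')\qquad\text{and}\qquad Z_t^\beta(\omega)=Z_t^\beta(\omega')\,E_t^{\beta,\omega'}\big[e^{-\beta N_{[0,1]}(B)}\big].$$
By Jensen's inequality and the independence of $\omega'$ and $\omega_{[0,1]}$,
$$\mathbb E[\log W_t]\le f_t(\beta)+\beta\,\mathbb E\Big[E_t^{\beta,\omega'}\big[N_{[0,1]}(B)\big]\Big]=f_t(\beta)+\beta.$$
Hence $\limsup_{t\to\infty}t^{-1}\mathbb E[\log W_t]\le p(\beta)$, and letting $\beta\to\infty$ completes the proof. □

## References

[1] CAN, V. H., NAKAJIMA, S. and NGUYEN, V. Q. (2024). Lipschitz-continuity of time constant in generalized first-passage percolation. *Stochastic Process. Appl.* **175**.

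[2] COMETS, F. and COSCO, C. (2018). Brownian polymers in Poissonian environment: A survey. arXiv:1805.10899.

[3] COMETS, F. and YOSHIDA, N. (2005). Brownian directed polymers in random environment. *Comm. Math. Phys.* **254** 257–287.

[4] COMETS, F. and YOSHIDA, N. (2013). Localization transition for polymers in Poissonian medium. *Comm. Math. Phys.* **323** 417–447. arXiv:1206.1231.

[5] FUKUSHIMA, R. and JUNK, S. (2019). Zero temperature limit for the Brownian directed polymer among Poissonian disasters. *Ann. Appl. Probab.* **29** 3821–3860. arXiv:1810.09600.

[6] FUKUSHIMA, R. and JUNK, S. (2021). Number of paths in oriented percolation as zero temperature limit of directed polymer. arXiv:2103.13687.

[7] LAST, G. and PENROSE, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press, Cambridge.
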